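# A short proof of the root-estimation theorem for Galton–Watson trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brandenberger, Devroye and Goh proved that $n$ times the optimal probability of guessing the root of a critical Galton–Watson tree with $n$ vertices tends to $\sup_j jp_j/p_{j-1}$. We give a one-page proof whose only outside inputs are Hoeffding's inequality and the extinction of critical branching processes. The proof needs neither finite variance nor a uniform bound on $p_j/p_{j-1}$. We remove the same two hypotheses from their companion theorem on offspring laws with gaps.

## 1. The theorem

Let $\xi$ be a nonnegative integer random variable with law $(p_k)_{k\ge0}$, where $\mathbb E\xi=1$ and $p_1<1$. In particular $p_0>0$. Let $T$ be the Galton–Watson tree with this offspring law, and let $T_n$ be $T$ conditioned to have $n$ vertices. Throughout, $n\ge2$ ranges over the integers with $\mathbb P(|T|=n)>0$.

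An observer sees $T_n$ as an unrooted, unordered tree and must guess its root. The names of the vertices carry no information. Formally, label the vertices $1,\dots,n$ uniformly at random and show the observer the resulting graph $F_n$. Let $c_n$ be the largest achievable probability of a correct guess. It is attained by the maximum-likelihood estimator, which picks a vertex most likely to be the root given $F_n$. In [2], $c_n$ is written $\mathbf P\{\mathcal C\}$.

For $j\ge1$ put
$$
R_j=\frac{jp_j}{p_{j-1}},\qquad R^*=\sup_{j\ge1}R_j,
$$
with $0/0=0$. Following [2], call $j$ *special* if $p_j>0=p_{j-1}$, in which case $R_j=\infty$.

**Theorem 1.** *If there are no special integers, then $nc_n\to R^*$, whether $R^*$ is finite or infinite.*

**Theorem 2.** *With or without special integers, $c_n\to\sum_{j\text{ special}}jp_j$.*

### Previous results

The main theorem of Brandenberger, Devroye and Goh [2, Theorem 5] is Theorem 1 under the stronger hypotheses
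$$
0<\operatorname{Var}\xi<\infty,\qquad \sup_{j\ge1}p_j/p_{j-1}<\infty .
$$
The second of these excludes special integers. They also identify the optimal estimator [2, Theorem 1], which we rederive below. They prove Theorem 2 when the variance is finite and $p_j/p_{j-1}$ is bounded over non-special $j$ [2, Lemma 6 and Theorem 7]. I know of no other proof of these theorems.

Their proof of the main theorem counts automorphisms to obtain the formula $c_n=\mathbb E[M/W]$, which is (2) below. To estimate this expectation, it uses:

- the cycle lemma and the local limit theorem;
- a law of large numbers for the degrees;
- a second-moment bound for $W$;
- a separate estimate of the inverse moment $\mathbb E[1/W]$, using the Chebyshev and Hoeffding inequalities;
- local convergence to Kesten's infinite tree.

### What is new

We avoid all moment estimates for $W$ by keeping the ratio $M/W$ intact. This ratio is at most $1$, so events of probability $o(1/n)$ can be discarded. Its reciprocal is a sum of terms in $[0,1]$, so only *bounded* functions of the degrees are needed, even when $R^*=\infty$.

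Sums of bounded terms concentrate exponentially. All we then need to know about the conditioning is that $\mathbb P(|T|=n)$ is not exponentially small, which takes a few lines to prove. Thus one elementary lemma replaces the whole list above, and random labels replace the automorphism count. The two extra hypotheses of [2] are never used. In Theorem 1, all the additional laws covered have $R^*=\infty$.

The auxiliary facts are known, although we prove them here. Passing between ordered and labelled trees is standard, as is the limiting degree law of $T_n$; see Janson's survey [5]. The supermultiplicativity argument in Step 2 is Fekete's. Dembo, Mörters and Sheffield [3, Lemma 3.1] use it in the same way to study large deviations of conditioned trees.

The proof of Theorem 1 quotes only two textbook facts.

- **Extinction** [1, Chapter I]. If $\mathbb E\xi=1$ and $p_1<1$, then $T$ is almost surely finite.
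- **Hoeffding's inequality** [4]. If $X_1,\dots,X_n$ are i.i.d. with values in an interval of length $B>0$, then for every $\varepsilon>0$,
$$
\mathbb P\Big(\Big|\frac1n\sum_{i=1}^nX_i-\mathbb EX_1\Big|\ge\varepsilon\Big)\le2e^{-2n\varepsilon^2/B^2}.
$$

## 2. Proof of Theorem 1

Write $d_v$ for the degree of a vertex $v$, meaning its number of neighbours.

### Step 1. The best guess

Fix a tree $t$ on $\{1,\dots,n\}$ and root it at $u$. Vertex $v$ then has $k_v$ children, where $k_u=d_u$ and $k_v=d_v-1$ for $v\ne u$. There are $\prod_vk_v!$ ways to order the children. Each resulting labelled ordered tree has probability $\prod_vp_{k_v}/(n!\,\mathbb P(|T|=n))$. Hence
$$
\mathbb P(F_n=t,\ \text{root}=u)=\frac{\prod_vk_v!\,p_{k_v}}{n!\,\mathbb P(|T|=n)}. \tag{1}
$$

If no degree in $t$ is special, the numerator equals
$$
R_{d_u}\prod_v(d_v-1)!\,p_{d_v-1},
$$
in which only the first factor depends on $u$. So, given $F_n$, the root is $u$ with probability proportional to $R_{d_u}$. The best guess maximizes $R_{d_u}$, and
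$$
c_n=\mathbb E\Big[\frac MW\Big],\qquad\text{where}\quad M=\max_{v\in T_n}R_{d_v},\quad W=\sum_{v\in T_n}R_{d_v}. \tag{2}
$$

### Step 2. Bounded degree statistics

The following lemma holds with or without special integers.

**Lemma.** *For every bounded $f:\{1,2,\dots\}\to\mathbb R$ and every $\varepsilon>0$,*
$$
\mathbb P\Big(\Big|\frac1n\sum_{v\in T_n}f(d_v)-\mathbb Ef(\xi+1)\Big|>\varepsilon\Big)=o(1/n).
$$

*Proof.* Build $T$ from independent copies $\xi_1,\xi_2,\dots$ of $\xi$, starting with the root in a queue. At step $i$, remove the first vertex from the queue and give it $\xi_i$ children, which join the queue. Stop when the queue is empty.

On the event $\{|T|=n\}$, the sums $\sum_vf(d_v)$ and $\sum_{i\le n}f(\xi_i+1)$ differ only in the root's term. By Hoeffding's inequality, the probability in the lemma is therefore at most $2e^{-bn}/\mathbb P(|T|=n)$, for some $b>0$ and all large $n$. It suffices to show that for each $\delta>0$ there is $\kappa>0$ with
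$$
\mathbb P(|T|=n)\ge\kappa e^{-\delta n}\quad\text{whenever }\mathbb P(|T|=n)>0. \tag{3}
$$

Let $a_m=\mathbb P(|T|=m+1)/p_0$. This is the probability that the queue holds exactly one vertex after $m$ steps. At such a time the process starts afresh, so
$$
a_{l+m}\ge a_la_m .
$$
Since $T$ is almost surely finite and every generation has mean size $1$, we have $\sum_m(m+1)p_0a_m=\mathbb E|T|=\infty$. We can therefore fix $m\ge1$ with $a_m\ge e^{-\delta m}$.

Given $l$ with $a_l>0$, let $r\ge0$ be the least integer with $r\equiv l\pmod m$ and $a_r>0$. Then
$$
a_l\ge a_r\,a_m^{(l-r)/m}\ge a_re^{-\delta l}.
$$
At most $m$ values of $r$ occur, so (3) follows. ∎

### Step 3. The limit

Since there are no special integers,
$$
\mathbb ER_{\xi+1}=\sum_{j\ge1}p_{j-1}R_j=\sum_{j\ge1}jp_j=1. \tag{4}
$$
Let $0<\varepsilon<1$.

*Upper bound.* We may assume $R^*<\infty$, so the lemma applies to $f(d)=R_d$. We have $M\le R^*$ and $M/W\le1$. By (2) and (4),
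$$
nc_n\le\frac{R^*}{1-\varepsilon}+n\,\mathbb P\big(W<(1-\varepsilon)n\big)=\frac{R^*}{1-\varepsilon}+o(1).
$$
Hence $\limsup nc_n\le R^*$.

*Lower bound.* Here $R^*$ may be infinite. Fix $j$ with $R_j>0$. As $j$ is not special, $p_{j-1}>0$. Apply the lemma to the indicator of $\{j\}$: with probability tending to $1$, some vertex has degree $j$. In that case $M\ge R_j$, and so
$$
\frac WM=\sum_v\frac{R_{d_v}}M\le\sum_vg(d_v),\qquad\text{where}\quad g(d)=\min\Big\{1,\frac{R_d}{R_j}\Big\}.
$$
The function $g$ is bounded, and $\mathbb Eg(\xi+1)\le1/R_j$ by (4). By the lemma again, $W/M\le(1+\varepsilon)n/R_j$ with probability tending to $1$. Thus (2) gives
$$
\liminf nc_n\ge\frac{R_j}{1+\varepsilon}.
$$
Letting $\varepsilon\to0$ and taking the supremum over $j$ proves Theorem 1. ∎

## 3. Proof of Theorem 2

This section is not needed for Theorem 1. It uses one more classical fact, Cayley's formula with prescribed degrees [6]: if $d_1,\dots,d_n\ge1$ have sum $2n-2$, then exactly $(n-2)!/\prod_v(d_v-1)!$ trees on $\{1,\dots,n\}$ have these degrees.

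Let $D$ be the degree of the root of $T_n$. We first rederive its known limit law [5, Theorem 7.10]. Fix integers $k_1,\dots,k_n\ge0$ with sum $n-1$. By Cayley's formula, the number of trees rooted at $u$ in which each vertex $v$ has $k_v$ children is
$$
k_u\,\frac{(n-2)!}{\prod_vk_v!}.
$$
By (1), all these rooted trees have the same probability, whatever $u$ is. So, given the numbers of children, the root is $u$ with probability $k_u/(n-1)$.

Let $N_j$ count the vertices with $j$ children. It differs by at most $1$ from the number of vertices of degree $j+1$. By the lemma and bounded convergence,
$$
\mathbb P(D=j)=\frac{j\,\mathbb EN_j}{n-1}\longrightarrow jp_j. \tag{5}
$$

Let $C$ be the event that the best guess is correct, so that $c_n=\sum_{j\ge1}\mathbb P(C,\,D=j)$. Only terms with $p_j>0$ contribute, and they are of two kinds.

- **If $j$ is special,** a vertex of degree $j$ must be the root, since otherwise it would have $j-1$ children. Hence $\mathbb P(C,\,D=j)=\mathbb P(D=j)\to jp_j$.
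- **If $j$ is not special,** then $p_{j-1}>0$. By the lemma, the number $L_j$ of vertices of degree $j$ tends to infinity in probability. By (1), these vertices are equally likely to be the root given $F_n$. Hence $\mathbb P(C,\,D=j)\le\mathbb E[1/\max\{1,L_j\}]\to0$.

Finally, the terms with $j>J$ sum to at most $\mathbb P(D>J)$. By (5), this tends to $1-\sum_{j\le J}jp_j$, which tends to $0$ as $J\to\infty$. We may therefore sum the limits term by term, which proves Theorem 2. ∎
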